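\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ee}{E^{\mathrm{e}}}
\newcommand{\Eo}{E^{\mathrm{o}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A summability counterexample to Bary's union problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two $G_\delta$ sets of uniqueness for Abel summable
trigonometric series whose union is not one. The same two sets do this
for Riemann summation and for Ces\`aro summation of every positive order.
\end{abstract}
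\maketitle

Is the union of two Borel sets of uniqueness again a set of uniqueness?
This is the \emph{union problem}, which goes back to the work of Nina
Bary in the 1920s. It can be asked for any of the usual ways of summing
a trigonometric series, and we show that the answer is no for the
methods of Abel, Riemann and Ces\`aro. The problem is usually stated for
ordinary convergence, and our example does not decide that version. What
it does give there is explained in the last section.

Let us recall the classical setting. A subset $E$ of
$\T=\mathbb{R}/2\pi\mathbb{Z}$ is a \emph{set of uniqueness} if every
series
\begin{equation}
\sum_{k\in\mathbb{Z}}c_ke^{ikx}\label{eq:series}
\end{equation}
whose symmetric partial sums $s_N(x)$ tend to $0$ for all $x\notin E$ has
$c_k\equiv0$. Countable sets have this property, and by Menshov's example
some closed null sets do not. Bary \cite{B27} proved that a countable
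union of \emph{closed} sets of uniqueness is a set of uniqueness. Some
regularity is needed, since a set with no perfect subset is a set of
uniqueness and the circle is a union of two such sets. Kholshchevnikova,
and Carlet and Debs, extended Bary's theorem, for instance to sets which
are relatively closed in their union. The general problem is recorded as
open already for two $G_\delta$ sets. See \cite{KL87,K97} for all this.

The theory has been tied to summability from the start. The series
(\ref{eq:series}) is Riemann summable, respectively Abel summable, to $0$
at $x$ if
\[
\lim_{h\to0}\sum_kc_k\Big(\frac{\sin kh}{kh}\Big)^2e^{ikx}=0,
\qquad\text{respectively}\qquad
\lim_{r\uparrow1}\sum_kc_kr^{|k|}e^{ikx}=0.
\]
Cantor's proof that the empty set is a set of uniqueness uses only two
consequences of convergence, namely $c_k\to0$ and Riemann summability.
Rajchman, Zygmund and Verblunsky extended the basic uniqueness theorems to
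Abel summation \cite[chapter IX, \S7]{Z59}. We say that $E$ is a set of
uniqueness \emph{for a given method} if every series with $c_k\to0$ which
that method sums to $0$ at all $x\notin E$ has $c_k\equiv0$. The condition
$c_k\to0$ is automatic for convergence outside a null set. Here it has to
be imposed, or $\sum e^{ikx}$ would disqualify even a single point.

Convergence, Ces\`aro summability and Riemann summability all imply Abel
summability \cite[chapter III, \S1 and chapter XI, \S1]{Z59}. So a set of
uniqueness for Abel summation is a set of uniqueness in all these senses.
We prove the following.

\begin{thm*}
There are two $G_\delta$ sets $\Ee,\Eo\subset\T$ such that
\begin{enumerate}
\item each of them is a set of uniqueness for Abel summation;
\item some non-zero series with $c_k\to0$ is Riemann summable to $0$, and
$(C,\alpha)$ summable to $0$ for every $\alpha>0$, at every point outside
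$\Ee\cup\Eo$.
\end{enumerate}
Given any positive integers $L_N\to\infty$, one can further arrange that
\begin{equation}
\frac{s_N(x)+s_{N+1}(x)+\dotsb+s_{N+L_N-1}(x)}{L_N}\to0
\qquad\forall x\notin\Ee\cup\Eo.\label{eq:window}
\end{equation}
\end{thm*}

The last clause measures how near we get to convergence. For bounded
$L_N$, (\ref{eq:window}) would be the same as $s_N(x)\to0$, because
$c_k\to0$, and we may let $L_N$ grow as slowly as we please. The theorem
also has a consequence in the classical setting: there is a $G_\delta$ set
of uniqueness which cannot be covered by countably many closed sets of
uniqueness. The closest earlier result we know is that of Debs and Saint
Raymond \cite{DSR87}, who obtained such a set with ``set of uniqueness''
weakened to ``all of whose closed subsets are sets of uniqueness''.

Here is the idea. Both sets lie in a compact set $K$ which is built in
steps, at rapidly increasing frequencies. Step $n$ contains a ``code''.
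For every subset $P$ of $K$ determined by the first $n-2$ steps, the code
provides a function which is close to $\one_P$ on $K$ and whose Fourier
coefficients have $\ell^1$ norm at most $2$. Every point of $K$ also
carries ``labels'', the $n$th of which says whether the $n$th code is
required to be \emph{exact} at that point. The set $\Ee$ consists of the
points with infinitely many exact even labels, and $\Eo$ of those with
infinitely many exact odd labels. Code $n+2$ sees step $n$, so the even
codes can correct each other's errors, and this makes $\Ee$ a set of
uniqueness. The same goes for $\Eo$. But the $n$th label is written
\emph{before} code $n-1$. This lets us build a series whose means, in the
range of frequencies occupied by code $n-1$, are small at all points of
$K$ except those whose $n$th label is exact. So $\Ee$ takes care of the
odd scales and $\Eo$ of the even ones, and between them no scale is left.

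The codes are a variant of the construction of a Helson set of
multiplicity by K\"orner \cite{K73} and Kaufman \cite{Ka73}, which builds
on work of Piatetski-Shapiro. We follow the presentations of Kahane
\cite[pp.~213--216]{KS94} and Lev \cite[chapter 1]{L08}. The device of two
halves which take turns on even and odd scales, the scales being chosen
inductively, is used for heat kernels in \cite{K11}.

\section{Proof}

We identify a series with bounded coefficients with a distribution $T$ on
$\T$, called a \emph{pseudomeasure}, or a \emph{pseudofunction} if
$\widehat T(k)\to0$. Write
\[
\|T\|=\sup_k|\widehat T(k)|,\qquad\|f\|_A=\sum_k|\widehat f(k)|,\qquad
\langle T,f\rangle=\sum_k\widehat T(k)\widehat f(-k).
\]
The norm $\|\cdot\|$ has this meaning for functions too, and also on tori
of higher dimension. If $\|f\|_A<\infty$ then $\|fT\|\le\|f\|_A\|T\|$ and
$\supp fT\subset\supp f\cap\supp T$, and $fT$ is a pseudofunction whenever
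$T$ is. Haar measure is normalized, so Cauchy--Schwarz gives
\begin{equation}
\|f\|_A\le|\widehat f(0)|+2\|f'\|_{L^2}.\label{eq:A}
\end{equation}
A \emph{density} is a smooth non-negative function $\psi$ with mean $1$.
It satisfies $\|\psi\|=1$ and $\|\psi-1\|\le1$. ``Near'' means ``in a
neighbourhood of'', $C$ denotes absolute constants, and
$w(t)=2-2\cos t$ throughout.

We first isolate what is needed from a summation method.

\begin{defn*}
Consider means
$\sigma_\tau T(x)=\sum_km_\tau(k)\widehat T(k)e^{ikx}$, where
$\tau\to\infty$ along $[1,\infty)$ or along the positive integers. We call
the method \emph{local} if
\begin{enumerate}
\item[(L1)] $\sum_k\sup_{\tau\le R}|m_\tau(k)|<\infty$ for every $R$;
\item[(L2)] for every $d>0$ we have $\sigma_\tau T(x)\to0$, uniformly in
all $T$ and $x$ with $\|T\|\le1$ and $\dist(x,\supp T)\ge d$.
\end{enumerate}
\end{defn*}

\begin{lem}\label{lem:local}
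Riemann's method, the methods $(C,\alpha)$ for $0<\alpha\le1$ and the
method (\ref{eq:window}) are local.
\end{lem}

\begin{proof}
(L1) is clear in all cases. Let $G_\tau(t)=\sum m_\tau(k)e^{ikt}$. For
Riemann's method, with $h=1/\tau$, this kernel is supported in
$[-2/\tau,2/\tau]$, which gives (L2).

The other means have the form $\sum_ja_js_j$, where $a_j\ge0$ is monotone
on an interval of integers and zero outside it. Then
$m_\tau(k)=\sum_{j\ge|k|}a_j$, so
\[
\|wG_\tau\|_A=\sum_k|m_\tau(k+1)-2m_\tau(k)+m_\tau(k-1)|=4\max_ja_j.
\]
The maximum is $1/\binom{N+\alpha}{N}$ or $1/L_N$, and tends to $0$. Fix a
smooth $\theta$ which is $0$ near $0$ and $1$ for $|t|\ge d/2$. For $T$
and $x$ as in (L2) we may replace $G_\tau$ by $\theta G_\tau$, and get
$|\sigma_\tau T(x)|\le\|\theta/w\|_A\|wG_\tau\|_A\to0$.
\end{proof}

Denote the dilation of $\psi$ by a positive integer $\nu$ by
$\psi^{[\nu]}(x)=\psi(\nu x)$. Dilation preserves the mean and both norms.

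\begin{lem}\label{lem:dilate}
Let $f$ be smooth. If $\nu$ is sufficiently large, then for all smooth
$\psi$,
\begin{equation}
\|f\psi^{[\nu]}\|\le2\|f\|\,\|\psi\|.\label{eq:dilate}
\end{equation}
Further, for every local method and every $R$ we have
$\sigma_\tau(f\psi^{[\nu]})(x)\to0$ as $\nu\to\infty$, uniformly in $x$,
in $\tau\le R$ and in all smooth $\psi$ with $\|\psi\|\le1$ and
$\widehat\psi(0)=0$.
\end{lem}

\begin{proof}
The $k$th coefficient of $f\psi^{[\nu]}$ is
$\sum_j\widehat\psi(j)\widehat f(k-j\nu)$. At most one $j$ has
$|k-j\nu|<\nu/2$, and the others contribute at most
$\|\psi\|\sum_{|l|\ge\nu/2}|\widehat f(l)|$. This gives
(\ref{eq:dilate}). When $|k|<\nu/2$ the exceptional $j$ is $0$. So for
$\psi$ as in the second claim each coefficient tends to $0$, uniformly in
$\psi$. All coefficients are bounded by $\|f\|_A$, and we conclude by (L1)
and dominated convergence.
\end{proof}

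The next lemma is a standard random construction in the style of Salem. A
set is $\gamma$-separated if its points are at mutual distances at least
$\gamma$.

\begin{lem}\label{lem:sparse}
Let $\delta>0$. For every sufficiently large integer $M$ there are
densities $\lambda$ and $\lambda^*$ with disjoint supports such that
$\|\lambda-1\|\le\delta$, $\|\lambda^*-1\|\le\delta$, and both supports
lie within distance $M^{-28}$ of an $M^{-3}$-separated set.
\end{lem}

\begin{proof}
Take $2M$ independent uniform points. They are $M^{-3}$-separated with
probability at least $1-C/M$. Let $\mu$ and $\mu^*$ be the uniform
probability measures on the first $M$ and on the last $M$ of them. By
Hoeffding's inequality,
$\mathbb{P}(|\widehat\mu(k)|>\delta)\le4e^{-\delta^2M/4}$ for $k\ne0$, and
likewise for $\mu^*$. So there is a separated choice for which all
coefficients with $0<|k|\le M^{29}$ are at most $\delta$ in absolute
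value. Convolve $\mu$ and $\mu^*$ with a density $b$ supported in
$[-M^{-28},M^{-28}]$ with $\|b'\|_{L^1}\le CM^{28}$. For $|k|>M^{29}$ we
have $|\widehat b(k)|\le C/M\le\delta$.
\end{proof}

Now come the codes.

\begin{lem}\label{lem:code}
Let $X$ be a finite set and let $\eps,\delta\in(0,1)$. There are smooth
real functions $h_P$ for $P\subset X$, and $\xi_a$, $\omega_a$ for
$a\in X$, all on $\T$, such that
\begin{enumerate}
\item $\|h_P\|_A\le2$ and $\|h_P\|\le\delta$;
\item $\xi_a$ is a density, while $\omega_a$ has mean $1$ and
$\|\omega_a-1\|\le\delta$;
\item $h_P$ is constant near each $x\in\supp\xi_a\cup\supp\omega_a$. The
constant is $0$ if $a\notin P$, and lies in $[1-\eps,1]$ if $a\in P$. It
is exactly $1$ if $a\in P$ and $x\in\supp\xi_a$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with Kahane's lemma: there is a finitely supported real measure
$\rho$ on $[1-\eps/2,1-\eps/4]$ with
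\[
\int d\rho=1,\qquad\Big|\int s^j\,d\rho(s)\Big|\le\frac\delta8
\quad\forall j\ge1.
\]
Indeed, a power series with summable coefficients which vanishes on this
interval is zero. So by Hahn--Banach the sequences $(s^j)_{j\ge0}$ span a
dense subspace of $c_0$. Approximate $(1,0,0,\dotsc)$ and normalize.

Let $\eta$ be small. Let $\pi_1$ be a density supported in $[-\eta,\eta]$,
and let $\pi_0$ be a density vanishing on $[-7\eta,7\eta]$ with
$\|\pi_0-1\|_{L^1}\le C\eta$. Let $\varphi$ be the convolution of
$\one_{[-4\eta,4\eta]}$, the uniform probability measure on
$[-\eta,\eta]$, and $\pi_1$. Then $0\le\varphi\le1$, $\varphi=1$ near
$\supp\pi_1$, $\varphi=0$ near $\supp\pi_0$, and $\|\varphi\|_A\le2$ by
Cauchy--Schwarz. On $\T^N$ define
\[
H(t)=\frac1N\sum_{i=1}^N\varphi(t_i),\qquad
\Pi_s(t)=\prod_{i=1}^N\big((1-s)\pi_0(t_i)+s\pi_1(t_i)\big).
\]
Take a frequency whose non-zero entries are $k_1,\dotsc,k_j$, with
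$j\ge1$. For $s\in\supp\rho$ and $\eta$ small, the corresponding
coefficient of $\Pi_s$ differs from $s^j\prod_i\widehat{\pi_1}(k_i)$ by at
most
\[
(s+C\eta)^j-s^j\le C\eta\,j(1-\eps/8)^{j-1}\le8C\eta/\eps.
\]
We can therefore fix $\eta$ so small that, for every $N$,
\[
\Big\|\int\Pi_s\,d\rho(s)-1\Big\|\le\frac\delta4,\qquad
\|\Pi_0-1\|\le\frac\delta2,\qquad\|H\|\le\frac\delta2.
\]
Now expand
\[
\Pi_s(t)=\sum_{b\in\{0,1\}^N}s^{|b|}(1-s)^{N-|b|}\prod_i\pi_{b_i}(t_i),
\qquad|b|=\sum_ib_i.
\]
Near the support of the term $b$ we have $H=|b|/N$. Delete from
$\int\Pi_s\,d\rho$ all terms with $|b|<(1-\eps)N$. By Chebyshev's
inequality the deleted part has $L^1$ norm at most
$\eps^{-2}N^{-1}\int|d\rho|$. Take $N$ large and divide what is left by
its mean. The result is a function $\Omega$ with mean $1$ and
$\|\Omega-1\|\le\delta/2$.

Next take one copy of $\T^N$, with variable $t^P$, for each $P\subset X$.
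On the product $\T^J$ of these copies put $h_P=H(t^P)$ and
\[
\xi_a=\prod_{P\ni a}\Pi_1(t^P)\prod_{P\not\ni a}\Pi_0(t^P),\qquad
\omega_a=\prod_{P\ni a}\Omega(t^P)\prod_{P\not\ni a}\Pi_0(t^P).
\]
These satisfy (1)--(3) on $\T^J$, with $\delta/2$ in place of $\delta$.

Finally, compose all functions with
$x\mapsto(\kappa x,\kappa^2x,\dotsc,\kappa^Jx)$ for a large integer
$\kappa$. This preserves (3) and does not increase $\|\cdot\|_A$. As
$\kappa\to\infty$, the mean and the norm $\|\cdot\|$ of a composed
function tend to those of the original. For a trigonometric polynomial
this holds because distinct frequencies eventually have distinct images,
and in general it follows by approximation in $\|\cdot\|_A$. It remains to
divide $\xi_a$ and $\omega_a$ by their means.
\end{proof}

The last two lemmas contain all that we use about Abel means. The first is
due to Rajchman.

\begin{lem}\label{lem:rajchman}
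If a pseudofunction $T$ is Abel summable to $0$ at every point of an open
arc, then $\supp T$ is disjoint from that arc.
\end{lem}

\begin{proof}
We may assume $T$ is real. Let $F$ be its Riemann function, the continuous
function obtained by integrating the series twice term by term.
Rajchman's inequalities \cite[chapter IX, \S7]{Z59} say that if the series
is Abel summable at $x$, then its sum lies between the lower and the upper
second symmetric derivatives of $F$ at $x$. A continuous function whose
upper second symmetric derivative is everywhere non-negative is convex
\cite[chapter I, \S10]{Z59}. So $F$ and $-F$ are both convex on the arc,
and $T=F''$ vanishes there.
\end{proof}

\begin{lem}\label{lem:abel}
Let $\gamma\le\frac12$, let $Z$ be $\gamma$-separated, and let $T$ be a
pseudomeasure with $\|T\|\le1$ supported within distance $\gamma^7$ of
$Z$. Let $T_z$ be the part of $T$ on the arc $[z-\gamma^7,z+\gamma^7]$,
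where $z\in Z$. If all Abel means of $T$ at some point of this arc are at
most $B$ in absolute value, then
\[
|\widehat{T_z}(k)|\le C(1+B+|k|)\gamma^2\qquad\forall k.
\]
\end{lem}

\begin{proof}
Translate the point to $0$. Take smooth $\chi,\theta:\T\to[0,1]$ as
follows. The function $\chi$ is $1$ for $|t|\le3\gamma^7$ and $0$ for
$|t|\ge4\gamma^7$, with $|\chi'|\le C\gamma^{-7}$. The function $\theta$
is $0$ for $|t|\le\gamma/4$ and $1$ for $|t|\ge\gamma/3$, with
$|\theta'|\le C/\gamma$. Then $T_z=\chi T$ and $T=\chi T+\theta T$. By
(\ref{eq:A}),
\[
\|\chi w\|_A\le C\gamma^7,\qquad\|\theta/w\|_A\le C\gamma^{-3},\qquad
\|\chi\cdot(e^{-ikt}-1)\|_A\le C|k|\gamma^{7/2}.
\]
Choose $r\in(0,1)$ with $r/(1-r)^2=\gamma^{-5}$, and normalize the Poisson
kernel as
\[
p(t)=\frac{1-r}{1+r}\sum_lr^{|l|}e^{ilt}=\frac1{1+\gamma^{-5}w(t)}.
\]
Then $\|p\|_A=1$, $1-p=\gamma^{-5}wp$ and
$|\langle T,p\rangle|\le(1-r)B\le\gamma^{5/2}B$. Hence
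\begin{align*}
|\langle T,\chi\rangle|
&=|\langle T,p\rangle+\langle T,\chi(1-p)\rangle-\langle T,\theta p\rangle|\\
&\le\gamma^{5/2}B+\gamma^{-5}\|\chi w\|_A+2\gamma^5\|\theta/w\|_A
\le C(1+B)\gamma^2.
\end{align*}
Since $\widehat{T_z}(k)-\langle T,\chi\rangle=\langle
T,\chi\cdot(e^{-ikt}-1)\rangle$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the theorem]
List Riemann's method, the method (\ref{eq:window}) and the methods
$(C,1/j)$, $j=1,2,\dotsc$, in one sequence. All are local by lemma
\ref{lem:local}. It is enough to treat these, since $(C,\alpha)$
summability implies $(C,\beta)$ summability for $\beta>\alpha$. Put
$\delta_n=2^{-n}/100$.

\medskip\noindent\emph{The construction.}
After step $n$ we shall have a smooth function $\Phi_n$, and two densities
$q_{n+1}$ and $q^*_{n+1}$ with disjoint supports $Y_{n+1}$ and
$Y^*_{n+1}$. These two sets are the labels, $Y_{n+1}$ being the exact one.
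We write
\[
S_n=\Phi_nq_{n+1},\qquad K_n=\supp\Phi_n\cap(Y_{n+1}\cup Y^*_{n+1}).
\]
We shall also have a finite partition $X_n$ of $K_n$ into compact sets,
the \emph{cells} of level $n$, each contained in a cell of level $n-1$.
For $a\in X_n$ fix a smooth $\chi_a$ which is $1$ near $a$ and $0$ near
$K_n\setminus a$. The inductive hypothesis is
\begin{equation}
\sum_{b\in X_{n-1}}\|\chi_b\Phi_n(q_{n+1}-q^*_{n+1})\|\le\delta_{n+1}.
\label{eq:ind}
\end{equation}
To begin, let $\Phi_0=1$ and take $q_1,q^*_1$ from lemma \ref{lem:sparse}
with $\delta=\delta_1/2$. Let $K_{-1}=\T$, $X_{-1}=\{\T\}$ and
$X_0=\{K_0\}$, with $\chi_a\equiv1$ for both cells.

As soon as a pair $Y_n,Y^*_n$ has been chosen we attach three numbers to
it. Fix a smooth $\zeta_n$ which is $0$ near $Y_n$ and $1$ near $Y^*_n$,
so that $\|\zeta_n\|_A\ge1$, and put
\begin{equation}
\Gamma_n=\prod_{i\le n}\|\zeta_i\|_A,\qquad
\eps_n=\frac1{2n\Gamma_n}.\label{eq:eps}
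\end{equation}
Using (L2), choose $R_n\ge R_{n-1}+1$, where $R_0=0$, such that for the
first $n$ methods
\begin{equation}
|\sigma_\tau T(x)|\le\delta_n\|T\|\qquad
\text{whenever }\tau\ge R_n,\ x\in Y^*_n\text{ and }\supp T\subset Y_n.
\label{eq:R}
\end{equation}

We now describe step $n\ge1$. For $a\in X_{n-2}$ put
\[
u_a=\chi_a\Phi_{n-1}q^*_n,\qquad v_a=\chi_a\Phi_{n-1}(q_n-q^*_n).
\]
Both are supported in $a\cap K_{n-1}$, and by the inductive hypothesis
\[
S_{n-1}=\sum_a(u_a+v_a),\qquad\sum_a\|v_a\|\le\delta_n.
\]
Below, $a$ runs over $X_{n-2}$ and $b$ over $X_{n-1}$. The step consists
of three moves, each with its own small $\delta$ and large $\nu$.

\smallskip
\emph{First move: the next label.} Let $q_{n+1}$ and $q^*_{n+1}$ be the
two densities of lemma \ref{lem:sparse}, dilated by $\nu$, and put
$S_n^{(1)}=S_{n-1}q_{n+1}$. By (\ref{eq:dilate}), for $\delta$ small and
$\nu$ large,
\begin{gather*}
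\|S_n^{(1)}-S_{n-1}\|\le\delta_n,\qquad
\sum_a\|v_aq_{n+1}\|\le2\delta_n,\\
\sum_{a,b}\Big(\|\chi_bu_a(q_{n+1}-q^*_{n+1})\|
+\|\chi_bv_a(q_{n+1}-q^*_{n+1})\|\Big)\le\tfrac14\delta_{n+1}.
\end{gather*}
Note that $R_{n+1}$ is fixed at this point, before the next move.

\smallskip
\emph{Second move: the code.} Apply lemma \ref{lem:code} with $X=X_{n-2}$,
$\eps=\eps_n$ and a small $\delta\le\delta_n$, and dilate all the
resulting functions by $\nu$. This preserves the conclusions of the lemma.
Call the dilated functions $h_{n,P}$, $\xi_a$ and $\omega_a$, and put
\[
\Psi=\sum_a(u_a\omega_a+v_a\xi_a),\qquad S_n^{(2)}=\Psi q_{n+1}.
\]
Then
\[
S_n^{(2)}-S_n^{(1)}=\sum_a\big(u_aq_{n+1}(\omega_a-1)
+v_aq_{n+1}(\xi_a-1)\big).
\]
By (\ref{eq:dilate}), for $\delta$ small and $\nu$ large,
\[
\|S_n^{(2)}-S_n^{(1)}\|\le2\delta\sum_a\|u_aq_{n+1}\|+4\delta_n
\le5\delta_n.
\]
Since $\|\omega_a\|=\|\xi_a\|=1$, we get in the same way
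\[
\sum_b\|\chi_b\Psi(q_{n+1}-q^*_{n+1})\|\le\tfrac12\delta_{n+1}.
\]
We have $\supp\Psi\subset K_{n-1}$. A point of $a\cap\supp\Psi$ lies in
$\supp\omega_a\cup\supp\xi_a$. If it is in $Y_n$ then it lies in
$\supp\xi_a$, because $u_a$ is supported in $Y^*_n$. Identify
$P\subset X_{n-2}$ with the union of its cells. Then lemma \ref{lem:code}
shows that $h_{n,P}$ is constant near each point of $\supp\Psi$, and that
on $\supp\Psi$
\begin{equation}
(1-\eps_n)\one_P\le h_{n,P}\le\one_P,\qquad
\text{with }h_{n,P}=\one_P\text{ at the points of }Y_n.\label{eq:code}
\end{equation}

\smallskip
\emph{Third move: thinning.} Put $\Phi_n=\Psi\lambda^{[\nu]}$ with
$\lambda$ from lemma \ref{lem:sparse}, so that
$S_n=S_n^{(2)}\lambda^{[\nu]}$. For $\delta$ small and $\nu$ large,
(\ref{eq:dilate}) gives $\|S_n-S_n^{(2)}\|\le\delta_n$ and
(\ref{eq:ind}). Lemma \ref{lem:dilate} is uniform in $\psi$, so we may
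choose $\nu$ first and $M\ge\nu$ afterwards. With $\gamma_n=M^{-4}$, the
set $K_n$ then lies within distance $\gamma_n^7$ of a $\gamma_n$-separated
set $Z_n$. The cells of level $n$ are the non-empty sets among
\[
K_n\cap[z-\gamma_n^7,z+\gamma_n^7],\qquad z\in Z_n.
\]
There are at most $2\pi/\gamma_n$ of them. They lie in the compact set
$\supp\Psi$, which does not depend on $M$. So, taking $M$ large, we can
ensure that $\gamma_n\le\delta_n$, that each cell is contained in a cell
of level $n-1$ and in one of $Y_n$, $Y^*_n$, and that every $h_{n,P}$ is
constant near each cell.

\smallskip
We make one more demand on the three values of $\nu$. Each of the moves
\[
S_{n-1}\to S_n^{(1)}\to S_n^{(2)}\to S_n
\]
adds finitely many terms $f\psi^{[\nu]}$, in which $f$ is known before
$\nu$ is chosen, $\|\psi\|\le1$ and $\widehat\psi(0)=0$. By the second
part of lemma \ref{lem:dilate} we may require the following.
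\begin{itemize}
\item[$(*)$] For the first $n$ methods and all $x$, each move of step $n$
changes the mean $\sigma_\tau$ at $x$ by at most $\delta_n$. This holds
for all $\tau\le R_n$ in the first move, and for all $\tau\le R_{n+1}$ in
the other two.
\end{itemize}
This finishes step $n$.

Since $\|S_n-S_{n-1}\|\le7\delta_n$, the $S_n$ converge in norm to a
pseudofunction $S$ with $\|S-1\|<\frac12$. In particular $S\ne0$. It is
supported on $K=\bigcap K_n$. Define
\[
\Ee=K\cap\limsup_{n\text{ even}}Y_n,\qquad
\Eo=K\cap\limsup_{n\text{ odd}}Y_n.
\]
As $K\subset Y_n\cup Y^*_n$, each $K\cap Y_n$ is relatively open in $K$.
So both sets are $G_\delta$.

\medskip\noindent\emph{$S$ is summable to zero outside $\Ee\cup\Eo$.}
Fix one of the methods. For $x\notin K$ use (L2). If
$x\in K\setminus(\Ee\cup\Eo)$ then $x\in Y^*_n$ for all large $n$. Let $n$
be large and let $R_n\le\tau\le R_{n+1}$. Condition $(*)$ applies at
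$\tau$ to every move made after $S_n^{(1)}$. Further, $S_n^{(1)}$ contains
the factor $q_n$, so it is supported in $Y_n$, and $\|S_n^{(1)}\|\le2$. By
(\ref{eq:R}),
\[
|\sigma_\tau S(x)|\le|\sigma_\tau S_n^{(1)}(x)|+3\sum_{i\ge n}\delta_i
\le8\delta_n.
\]
Hence $\sigma_\tau S(x)\to0$. This proves part (2) and (\ref{eq:window}).

\medskip\noindent\emph{$\Ee$ is a set of uniqueness for Abel summation.}
For $\Eo$, read ``odd'' for ``even'' in what follows.

Call a function on $K$ a function \emph{of level $n$} if it is constant on
$K\cap a$ for each $a\in X_n$, and call a subset of $K$ a set of level $n$
if its indicator is. Such sets are relatively open and closed, and as $n$
varies they form a base for the topology of $K$. Let $T$ be any
pseudomeasure supported on $K$. If $f$ has level $n$, define $fT$ using a
smooth extension of $f$ which is constant near each point of $K$. The
result does not depend on the extension. In particular $h_{n,P}$ is such
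an extension of $h_{n,P}|_K$, which has level $n$.

Let $f\ge0$ have level $n-2$. Using its superlevel sets, write
$f=\sum_lc_l\one_{P_l}$ with $P_l$ of level $n-2$, $c_l\ge0$ and
$\sum c_l=\max f$. Put $H_nf=\sum_lc_lh_{n,P_l}$, where $P_l$ stands for
the family of cells that meet it. Then
\[
\|H_nf\|_A\le2\max f,\qquad\|H_nf\|\le\delta_n\max f.
\]
By (\ref{eq:code}), the function $f-H_nf|_K$ lies between $0$ and
$\eps_nf$ and vanishes on $K\cap Y_n$. It has level $n$, so it can be fed
to code $n+2$.

We iterate this. Given an even $n$ and a set $P$ of level $n$, let
$f_n=\one_P$ and define, with all indices even,
\[
f_i=f_{i-2}-H_if_{i-2}|_K\quad(i>n),\qquad
g_i=\sum_{j>i}H_jf_{j-2}\quad(i\ge n).
\]
Write $g_{n,P}$ for $g_n$. Since all $\eps_i\le\frac12$,
\begin{gather}
\|g_{n,P}\|_A\le4,\qquad\|g_{n,P}\|\le2\delta_n,\label{eq:g}\\
0\le f_i\le\eps_i,\qquad\|g_i\|_A\le4\eps_i\qquad(i>n).\label{eq:tail}
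\end{gather}
The function $g_{n,P}$ equals $\one_P$ on $K$, but it need not act on $T$
as $\one_P$ does. Let $D_{n,P}$ be the difference. By telescoping,
\begin{equation}
D_{n,P}:=\one_PT-g_{n,P}T=f_iT-g_iT\qquad\text{for all even }i\ge n.
\label{eq:D}
\end{equation}
Suppose $f_i$ vanishes on a set $Q$ of level $i$. Then so do all later
$f_j$, and every term $H_jf_{j-2}$ of $g_i$ vanishes near $Q$. The series
for $g_i$ converges in $\|\cdot\|_A$, so $\one_QD_{n,P}=0$. Apply this
with $i=n$ and $Q=K\setminus P$, and with $i>n$ and $Q=K\cap Y_i$. We get
\begin{equation}
\supp D_{n,P}\subset P\cap\bigcap_{\substack{i>n\\ i\text{ even}}}Y^*_i.
\label{eq:supp}
\end{equation}

Now let $T$ be a pseudofunction with $\|T\|\le1$ which is Abel summable to
$0$ outside $\Ee$. By lemma \ref{lem:rajchman} it is supported on $K$. Fix
an even $m\ge2$, and for even $n\ge m$ put
\[
V_n=K\cap\bigcap_{\substack{m<i\le n\\ i\text{ even}}}Y^*_i.
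\]
This is a set of level $n$, and $V_m=K$. Call a pair $(n,P)$
\emph{admissible} if $n\ge m$ is even and $P\subset V_n$ has level $n$. We
claim that
\begin{equation}
D_{n,P}=0\qquad\text{for all admissible }(n,P).\label{eq:claim}
\end{equation}

Let $F$ be the closure of the union of the supports of all these
$D_{n,P}$, and assume $F\ne\emptyset$. By (\ref{eq:supp}), $F$ is
contained in every $V_i$, so it is disjoint from $\Ee$. Thus at each point
of $F$ the Abel means of $T$ are bounded. By Baire's theorem there are a
number $B$ and a set $I$ of some level $n_0\ge m$ such that
$I\cap F\ne\emptyset$ and all Abel means are bounded by $B$ on $I\cap F$.
For even $i\ge n_0$ let $W_i$ be the smallest set of level $i$ which
contains $I\cap F$. Then $W_i\subset I\cap V_i$.

We first bound $\|\one_{W_i}T\|$. Let $P_i=(I\cap V_i)\setminus W_i$. The
pair $(i,P_i)$ is admissible, so $D_{i,P_i}$ is supported in $F$. By
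(\ref{eq:supp}) it is also supported in $P_i$, which is disjoint from $F$.
Hence $D_{i,P_i}=0$, and $\|\one_{P_i}T\|\le4$ by (\ref{eq:g}). Next,
$\one_{I\cap V_i}T$ is obtained by multiplying $\one_IT$ by the $\zeta_j$
with $j$ even and $m<j\le i$. So
\[
\|\one_{W_i}T\|\le4+\Gamma_i\|\one_IT\|,
\]
and by (\ref{eq:eps}),
\begin{equation}
\eps_i\|\one_{W_i}T\|\to0\qquad\text{as }i\to\infty.\label{eq:W}
\end{equation}

Now fix any admissible $(n,P)$, with its functions $f_i$ and $g_i$. Since
$D_{n,P}$ is supported in $F$, (\ref{eq:D}) gives, for all large even $i$,
\[
\one_ID_{n,P}=\one_{W_i}D_{n,P}=f_i\one_{W_i}T-g_i\one_{W_i}T.
\]
The second term on the right tends to $0$ in norm, by (\ref{eq:tail}) and
(\ref{eq:W}). The first is a combination, with coefficients in $[0,1]$, of
the parts of $T$ on at most $2\pi/\gamma_i$ cells of level $i$. Each of
these cells contains a point of $I\cap F$. So by lemma \ref{lem:abel} the
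$k$th Fourier coefficient of the first term is at most
$C(1+B+|k|)\gamma_i$ in absolute value, which also tends to $0$. The left
side does not depend on $i$, hence $\one_ID_{n,P}=0$. So all the supports
in the definition of $F$ lie in the closed set $K\setminus I$. This
contradicts $I\cap F\ne\emptyset$, and (\ref{eq:claim}) is proved.

In particular $D_{m,K}=0$, that is, $T=g_{m,K}T$. By (\ref{eq:g}), for all
$k$ and $N$,
\begin{equation}
|\widehat T(k)|=\Big|\sum_l\widehat{g_{m,K}}(k-l)\widehat T(l)\Big|
\le2\delta_m(2N+1)+4\sup_{|l|>N}|\widehat T(l)|.\label{eq:end}
\end{equation}
Here $m$ was an arbitrary even number. Let $m\to\infty$ and then
$N\to\infty$. We get $T=0$, which completes the proof.
\end{proof}

\begin{rem*}
The same construction gives, for every $d\ge2$, $d$ sets of type
$G_\delta$ whose union is $\Ee\cup\Eo$ while the union of any $d-1$ of
them is a set of uniqueness for Abel summation. Take the sets
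$K\cap\limsup Y_n$ with $n$ running over one residue class mod $d$. To
omit the class $c$, run the last part of the proof on the levels
congruent to $c-1$, in steps of $d$, with the labels $Y_j$,
$j\not\equiv c$, in place of the even ones. For $P$ of level $i-d$ replace
$h_{i,P}$ by
\[
1-\prod_{j=i-d+2}^{i}(1-h_{j,P}).
\]
On $K$ this function satisfies (\ref{eq:code}) with $\eps_i$, and it is
exact on $Y_{i-d+2}\cup\dotsb\cup Y_i$. Its two norms are at most $3^d$
and $3^d\delta_{i-d}$. Nothing else changes except the constants.
\end{rem*}

\section{Convergence}

We return to the classical setting. Ordinary convergence is not a local
method in our sense. The quantity $\|wG_\tau\|_A$ from lemma
\ref{lem:local} equals $4$ for every Dirichlet kernel, and Riemann's
localization principle has no rate that depends only on $\|T\|$. We needed
such a rate because $R_{n+1}$ had to be fixed before the $n$th code was
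placed. So we make no claim that $S$ converges outside $\Ee\cup\Eo$. The
uniqueness half of the theorem, on the other hand, applies as it stands.

\begin{cor*}
In the sense of ordinary convergence, $\Ee$ and $\Eo$ are $G_\delta$ sets
of uniqueness, and neither can be covered by countably many closed sets of
uniqueness. Every closed subset of $\Ee\cup\Eo$ is a set of uniqueness.
\end{cor*}

\begin{proof}
The set $K$ is null, since $K_n$ has measure at most $C\gamma_n^6$. So a
series which converges to $0$ outside $\Ee$ has $c_k\to0$ by the
Cantor--Lebesgue lemma. It is Abel summable to $0$ outside $\Ee$, hence it
is the zero series. The same holds for $\Eo$. For the other claims recall
that a closed set is a set of uniqueness if and only if it supports no
non-zero pseudofunction \cite[chapter II]{KL87}.

Let $\Sigma=\supp S$, and let $I$ be a set of some level which meets
$\Sigma$. Then $\one_IS$ is a non-zero pseudofunction supported on
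$I\cap\Sigma$. So no closed set of uniqueness contains $I\cap\Sigma$, and
every such set is nowhere dense in $\Sigma$. Further, by (L2), $\one_IS$
is $(C,1)$ summable to $0$ outside $I\cap\Sigma\cap(\Ee\cup\Eo)$. By the
theorem this set is contained neither in $\Eo$ nor in $\Ee$, so
$I\cap\Sigma$ meets both. Thus $\Ee\cap\Sigma$ and $\Eo\cap\Sigma$ are
dense $G_\delta$ subsets of $\Sigma$, and Baire's theorem rules out a
countable cover.

Finally, let $T$ be a pseudofunction with $\supp T\subset\Ee\cup\Eo$. Put
$g=g_{m,K}$ and $\tilde g=g_{m+1,K}$, one from each parity. By
(\ref{eq:supp}), which holds for any pseudomeasure on $K$, the support of
$(1-g)(1-\tilde g)T$ misses $Y_i$ for all $i>m+1$. It is also contained in
$\Ee\cup\Eo$, so it is empty. Hence $T=(g+\tilde g-g\tilde g)T$. The
factor in front of $T$ has $\|\cdot\|_A\le24$ and
$\|\cdot\|\le12\delta_m$, and $T=0$ follows as in (\ref{eq:end}).
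\end{proof}

So the failure of uniqueness in the theorem is not caused by any closed
subset of the union. As for the classical union problem, either $\Ee$ and
$\Eo$ are a counterexample to it as well, or their union is a set of
uniqueness for convergence and for none of the summation methods above. In
both cases, a positive solution cannot rest only on $c_k\to0$ and Riemann
summability, the two facts on which Cantor's proof rests.

\end{document}
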